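\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\title[Models with irreducible arc spaces]
{Birational models with irreducible arc spaces \\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
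\newcommand{\fq}{{\mathfrak q}}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\begin{abstract}
We prove that a variety over a perfect field of positive characteristic has a projective birational model with irreducible space of arcs if its dimension is at most five or its singular locus has dimension at most one. This answers a question of Benito, Piltant and Reguera in these cases, where resolution of singularities is not known.
\end{abstract}

\maketitle

\section{Introduction}
Kolchin's theorem on the irreducibility of the space of arcs fails in positive characteristic. Our aim is to recover it on a birational model without resolving singularities. We work over a perfect field $k$ of characteristic $p>0$. A variety is an integral separated $k$-scheme of finite type, and $J_\infty X$ denotes the space of arcs on $X$.

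\begin{theorem}\label{thm:main}
Let $X$ be a variety which has dimension at most five, or whose singular locus has dimension at most one. Then there exists a projective birational morphism $Y \to X$ from a variety, isomorphic over the smooth locus of $X$, such that $J_\infty Y$ is irreducible.
\end{theorem}

In characteristic zero $J_\infty X$ is irreducible for every variety $X$ by Kolchin \cite{Ko73}. In characteristic $p$ the arcs inside the singular locus may form extra components, as they do on the surface $x^p=y^pz$ \cite[Example 2.13]{IK03}. Reguera \cite{Re09} and Nicaise and Sebag \cite{NS10} proved that there are only finitely many components, and that the arcs not contained in the singular locus all belong to one of them. In particular Kolchin's theorem survives for isolated singularities. We refer to \cite{dF18} for a survey.

Benito, Piltant and Reguera studied the extra components in \cite{BPR22}. They asked whether every variety $X$ admits a proper birational morphism $Y \to X$ with $J_\infty Y$ irreducible. The question is a test for resolution of singularities, since any resolution is such a model. It thus has an affirmative answer up to dimension three by Cossart and Piltant \cite{CP08}, \cite{CP19}. Perry and Schreieder have recently reported on resolution in large characteristic \cite{PS26}. Theorem \ref{thm:main} places no restriction on $p$, and to our knowledge it is new already for fourfolds.

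We deduce Theorem \ref{thm:main} from the following statement, whose proof uses no form of resolution or local uniformisation.

\begin{theorem}\label{thm:curve}
Let $f \colon Y \to X$ be a projective birational morphism of varieties, and $Z$ a closed proper subset of $X$ of dimension at most one. Suppose that $J_\infty(Y \setminus f^{-1}(Z))$ is irreducible. Then there exists a variety $Y'$ projective over $X$, isomorphic to $Y$ over $X \setminus Z$, such that $J_\infty Y'$ is irreducible.
\end{theorem}

The idea is to simplify the exceptional fibres instead of the total space. The arcs along a subvariety belong to the main component as soon as the subvariety is the centre of a valuation with separable residue extension, and this property passes from a subvariety to the smaller ones along which it is smooth. Over a closed point of $X$ it is therefore enough to pinch the whole fibre onto a projective space. Over the generic point of a curve the residue field is imperfect, and the least inseparable valuation is not known to be divisorial. We deal with it by contracting all the insufficiently inseparable points of the fibre to one point, by a degeneration to the cone over an anisotropic hypersurface.

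Our models are in general not normal. We do not settle the question of \cite{BPR22} for arbitrary varieties of dimension six or more. The argument relies on the fact that the purely inseparable extensions of the function field of a curve form a chain, which is false for a surface.

Section \ref{sec:absorbed} provides the valuative condition mentioned above. In Section \ref{sec:operations} we construct the contraction and the pinching, and treat closed points. Generic points of curves are treated in Section \ref{sec:curve}, and the two theorems are obtained in Section \ref{sec:global}.

\section{Absorbed points}\label{sec:absorbed}
For a $k$-scheme $Y$ we write $J_nY$ for the scheme of jets of order $n$, so that $J_\infty Y$ is the inverse limit of the $J_nY$. Let $Y$ be a variety with generic point $\eta$. For a point $y \in Y$, let $Y_y$ be the smooth locus of the closure of $y$ with its reduced structure, and $C_y$ the closure of $J_\infty Y_y$ in $J_\infty Y$. The set $C_y$ is irreducible.

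\begin{definition}
A point $y \in Y$ is \textit{absorbed} if $C_y \subset C_\eta$.
\end{definition}

This property may be checked on any open neighbourhood $U$ of $y$, because the open subset $J_\infty U$ contains the generic points of both $C_y$ and $C_\eta$.

\begin{lemma}\label{lem:absorbed}
\begin{enumerate}
\item\label{itm:all}
$J_\infty Y$ is irreducible if and only if every point of $Y$ is absorbed.
\item\label{itm:regular}
A regular point of the closure of an absorbed point is absorbed.
\end{enumerate}
\end{lemma}

\begin{proof}
On any variety, the arcs not contained in the singular locus form an irreducible set \cite[Theorem 3.15]{NS10}. Applying this to the closure of $y$, we see that $C_y$ contains every arc whose generic point is sent to $y$. Hence $J_\infty Y$ is the union of the $C_y$. As $C_\eta$ contains a non-empty open subset of $J_\infty Y$, we obtain (\ref{itm:all}). If $y$ is a regular point of the closure of $y'$, then $y \in Y_{y'}$ since $k$ is perfect. A dense open subset of $Y_y$ then lies in $Y_{y'}$, whence $C_y \subset C_{y'}$.
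\end{proof}

\begin{example}
Points which are not absorbed occur on normal varieties of any dimension at least three with one-dimensional singular locus. Let $r \ge 2$, let $Q>r$ be a power of $p$, and consider the hypersurface
\begin{align*}
Y=\Bigl\{\sum_{0 \le i \le r} x_i^Q(u^i+x_i)=0\Bigr\} \subset \bA^{r+2}.
\end{align*}
It is a normal variety whose singular locus is the $u$-axis. The arcs for which the series $u(t)^i+x_i(t)$ are linearly independent modulo $t^Q$ form an open subset of $J_\infty Y$, which contains the arc $u=t$, $x_i=0$. On this subset every $x_i(0)$ vanishes, since $x_i(t)^Q \equiv x_i(0)^Q$ modulo $t^Q$. It is therefore disjoint from $C_\eta$.
\end{example}

We need a criterion which applies to arbitrary valuation rings. It rests on the following theorem of Gabber and Ramero \cite[Theorem 6.5.12, Corollary 6.5.21]{GR03}: if $V$ is a valuation ring containing the perfect field $k$, then the cotangent complex of $V$ over $k$ has homology only in degree zero, and $\Omega_{V/k}$ is flat over $V$.

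\begin{lemma}\label{lem:flat}
For a valuation ring $V$ containing $k$, the scheme $J_\infty \Spec V$ is flat over $V$.
\end{lemma}

\begin{proof}
Write $J_n\Spec V=\Spec B_n$, so $B_0=V$. It is enough to show that $B_{n+1}$ is flat over $B:=B_n$. Express $V=P/I$ with a polynomial ring $P$ over $k$, in possibly infinitely many variables. By the theorem just quoted, the sequence
\begin{align*}
0 \to I/I^2 \otimes_V B \xrightarrow{d} \Omega_{P/k} \otimes_P B \to \Omega_{V/k} \otimes_V B \to 0
\end{align*}
is exact and its last term is flat over $B$. Lift the universal jet $V \to B[t]/(t^{n+1})$ to a homomorphism $\gamma \colon P \to B[t]/(t^{n+2})$. On $I$ we have $\gamma=t^{n+1}\varphi$ for a linear map $\varphi \colon I/I^2 \otimes B \to B$. Over a $B$-algebra $B'$, the extensions of the universal jet to order $n+1$ are the maps $\gamma+t^{n+1}D$, where $D \colon \Omega_{P/k} \otimes B \to B'$ is linear and $D \circ d=-\varphi$. Let $N$ be the cokernel of
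\begin{align*}
(\varphi,d) \colon I/I^2 \otimes B \to B \oplus (\Omega_{P/k} \otimes B),
\end{align*}
and $\epsilon \in N$ the class of $(1,0)$. Then $B_{n+1}=(\Sym N)/(\epsilon-1)$, which is the direct limit of the modules $\Sym^jN$ under multiplication by $\epsilon$. The module $N$ is an extension of $\Omega_{V/k} \otimes B$ by $B$, so it is flat. Hence its symmetric powers and their direct limit are flat.
\end{proof}

\begin{proposition}\label{prp:valuation}
Let $y'$ be an absorbed point of a variety $Y$, and $V$ a valuation ring of $k(y')$ which has centre $y$ on $Y$. If the residue field $\kappa$ of $V$ is separable over $k(y)$, then $y$ is absorbed.
\end{proposition}

\begin{proof}
The generic point of $C_y$ is represented by a $k$-homomorphism $k(y) \to \Lambda[[t]]$ for a field $\Lambda$. A separable field extension is formally smooth, so after enlarging $\Lambda$ we can extend it to $\kappa \to \Lambda[[t]]$. The composite $V \to \kappa \to \Lambda[[t]]$ is a point of $J_\infty\Spec V$ which is sent to the generic point of $C_y$. By Lemma \ref{lem:flat} and the going-down theorem, it is a specialisation of a point lying over the zero ideal of $V$. The latter is an arc on $\Spec k(y')$, so it is sent into $C_{y'}$. Thus $C_y \subset C_{y'} \subset C_\eta$.
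\end{proof}

Separability of residue extensions is also the condition used in \cite{BPR22} to study the extra components. What matters below is that $V$ need not be uniformisable.

\section{Contraction and pinching of a closed fibre}\label{sec:operations}
In this section and the next we fix a projective birational morphism of varieties onto $X$, a relatively ample invertible sheaf for it, and a non-generic point $x \in X$. We write $R:=\cO_{X,x}$, with maximal ideal $\fm$, residue field $K$ and dimension $c$. Let $Y^\circ$ be the part of the given variety over $\Spec R \setminus \{x\}$, and $L^\circ$ the restriction to $Y^\circ$ of the given sheaf.

By a \textit{model} we mean an integral projective $R$-scheme $Y$, identified with $Y^\circ$ over $\Spec R \setminus \{x\}$, which has an ample invertible sheaf restricting to a positive power of $L^\circ$. Such a sheaf is called a \textit{polarisation}. We denote by $T_Y$ the closed fibre with its reduced structure. By the dimension formula, $\dim T_Y \le c-1$ and the local rings of $Y$ at closed points have dimension $c$. A blow-up of $Y$ is \textit{admissible} if it is taken along a non-zero ideal sheaf containing a power of $\fm$. An admissible blow-up of a model is a model, and a composite of admissible blow-ups is admissible.

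A model spreads out to a variety over a neighbourhood of $x$, so it makes sense to ask whether one of its points is absorbed. We assume in both sections that
\begin{align}\label{eqn:assumption}
\text{every point of $Y^\circ$ is absorbed,}
\end{align}
and we look for a model all of whose points are absorbed.

\begin{lemma}\label{lem:normal}
Every model is dominated by a model $Y$ such that $T_Y$ has pure dimension $c-1$ and $Y$ is regular at the generic points of $T_Y$.
\end{lemma}

\begin{proof}
Blow up $\fm$, and take the integral closure of the structure sheaf in that of $Y^\circ$, which is finite over it. The closed fibre of the result is a Cartier divisor. At its generic points the local rings are one-dimensional and integrally closed.
\end{proof}

When $c=1$, the model of Lemma \ref{lem:normal} is regular along $T_Y$ and hence all its points are absorbed. From now on we assume $c \ge 2$.

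The first operation is a variant of the classical degeneration to the cone over a hyperplane section. We have to keep track of the residue field of the vertex.

\begin{lemma}\label{lem:contraction}
Let $K'=K[w]/(w^q-u)$ be a field, where $u \in R$ and $q \ge 1$ is a power of $p$. Let $Y$ be a model such that $T_Y$ is a $K'$-scheme, $s$ a section of a polarisation $L$ which does not vanish identically on $T_Y$, and $\pi \colon \tilde{Y} \to Y$ an admissible blow-up. Then there exist a model $Y'$, a closed point $o \in Y'$ and a section $s'$ of a polarisation $L'$ with the following properties.
\begin{enumerate}
\item
$T_{Y'}$ is a $K'$-scheme.
\item
$(L',s')$ restricts to a positive power of $(L,s)$ on $Y^\circ$, and $s'(o) \neq 0$.
\item
The birational map $Y' \setminus \{o\} \to \tilde{Y}$ is a morphism, and it sends $T_{Y'} \setminus \{o\}$ into $\pi^{-1}(\{s=0\})$.
\end{enumerate}
\end{lemma}

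\begin{proof}
Let $\cI$ be the ideal sheaf blown up by $\pi$. Replacing $\cI$ with $\fm\cI$, we may assume that $\fm^N\cO_Y \subset \cI \subset \fm\cO_Y$ for some $N$. After replacing $(L,s)$ with a power, we can lift the section $ws|_{T_Y}$ to a section $g$ of $L$ on $Y$. Since $g^q-us^q$ vanishes on $T_Y$, some power $(g^q-us^q)^m$ is a section of $\fm L^{qm}$.

Take $n>qm(N+1)$ so large that $M:=H^0(Y,\cI L^n)$ generates $\cI L^n$ and defines a closed embedding of $\tilde{Y}$. Then $\tilde{Y}=\Proj R[M]$, where the algebra is generated inside $\bigoplus_i H^0(Y,L^{ni})$. Set
\begin{align*}
M':=M+Rs^n+Rs^{n-1}g, \qquad Y':=\Proj R[M'], \qquad (L',s'):=(\cO_{Y'}(1),s^n).
\end{align*}
Because $\fm^NM' \subset M$, the scheme $Y'$ is a model, and the common zero locus $\Gamma$ of $M$ in $Y'$ lies in the closed fibre. The sections $s^n$ and $s^{n-1}g$ embed the reduced scheme $\Gamma$ into $\bP^1_K$, and $M$ defines a morphism $Y' \setminus \Gamma \to \tilde{Y}$.

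Let $y \in T_{Y'}$, and choose a valuation ring $(V,\fm_V)$ of $k(X)$ with centre $y$. We trivialise $L$ at the centre of $V$ on $Y$, and regard sections as elements of $V$. Then $MV=\cI V$. If $y \notin \Gamma$, then $s^n \in M'V=MV \subset \fm_V$. Thus $s$ vanishes at the image of $y$ in $Y$.

Suppose next that $s^n$ or $s^{n-1}g$ generates $L'$ at $y$, which is the case when $y \in \Gamma$. Then $\fm^NV \subset M'V \subset s^{n-1}V$, whence
\begin{align*}
(g^q-us^q)^{m(N+1)} \in \fm^{N+1}V \subset s^{qm(N+1)}\fm_V.
\end{align*}
This shows that $(g/s)^q-u \in \fm_V$. In particular $g/s \in V$, so $s'(y) \neq 0$.

It follows that $\Gamma \subset \{s' \neq 0\}$, and that the regular function $g/s$ on this open set restricts to a $q$-th root of $u$ on $T_{Y'}$. Hence $\Gamma$ has at most one point. It does have one, namely the centre on $Y'$ of any valuation centred at a point of $T_Y$ where $s \neq 0$. Call this point $o$. On $T_{Y'} \setminus \{o\}$ the pull-back of $w$ is also a $q$-th root of $u$. Such roots are unique on a reduced scheme, so the two glue and make $T_{Y'}$ a $K'$-scheme.
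\end{proof}

The second operation is a pinching in the sense of Ferrand \cite{Fe03}. We perform it on graded rings in order to preserve projectivity.

\begin{lemma}\label{lem:pinching}
Let $K \subset K' \subset K''$ be finite extensions, $Y$ a model and $o \in T_Y$ a closed point. Suppose that $T_Y$ is a $K'$-scheme and that $T_Y \setminus \{o\}$ is compatibly a $K''$-scheme. Let $D$ be a component of $T_Y$ of dimension $c-1$ such that $k(D)$ is separable over $K''$. Then there exists a finite morphism $Y \to Y'$ of models with the following properties.
\begin{enumerate}
\item
$T_{Y'}$ is irreducible, and $k(D)$ is a finite separable extension of $k(T_{Y'})$.
\item
$T_{Y'}$ has a closed point $o'$ with residue field $K'$ whose complement is isomorphic to an open subscheme of $\bP^{c-1}_{K''}$.
\item
If $K'=K''$, then $T_{Y'} \cong \bP^{c-1}_{K''}$.
\end{enumerate}
\end{lemma}

\begin{proof}
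Write $T:=T_Y$ and fix a polarisation $L$. Let $\fn \subset \cO_T$ be the ideal sheaf of $o$. We can choose $b \ge 1$ so that the product of any element of $K''$ with any local section of $\fn^b$ extends across $o$ to a section of $\fn$. The extension is unique since $T$ is reduced. We also choose a closed point $z \neq o$ of $D$ at which $T$ is smooth over $K''$ and whose residue field is separable over $K''$.

We select successively sections $x_j \in H^0(T,\fn^bL^{n_j})$ for $1 \le j \le c-1$, with $p \nmid n_j$, so that they give a regular system of parameters of $T$ at $z$ and so that $\{x_1=\dots=x_j=0\}$ has dimension at most $c-1-j$. This is possible by Serre vanishing. Indeed it suffices to prescribe $x_j$ to first order at $z$, together with a non-zero value at one closed point, other than $o$ and $z$, on each positive-dimensional component of the preceding zero locus. Finally we select $x_0 \in H^0(T,L^{n_0})$, with $p \nmid n_0$, which has no zero on the finite set $\{x_1=\dots=x_{c-1}=0\}$.

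Put $n:=\prod_j n_j$ and $y_j:=x_j^{n/n_j}$. The exponents are prime to $p$, so the forms $d\log(y_j/y_0)$ for $j \ge 1$ are a basis of the logarithmic differentials over $K''$ at $z$ with poles along $x_1 \cdots x_{c-1}=0$. Hence the $y_j/y_0$ form a separating transcendence basis of $k(D)$ over $K''$. By the choice of $b$, the ring
\begin{align*}
C:=K'[y_0]+(y_1,\ldots,y_{c-1})K''[y_0,\ldots,y_{c-1}]
\end{align*}
is a graded subring of $\bigoplus_{i \ge 0} H^0(T,L^{ni})$. The locus $y_1=\dots=y_{c-1}=0$ in $\Proj C$ is a single point with residue field $K'$, and away from it $\Proj C$ agrees with $\bP^{c-1}_{K''}$. Thus $\Proj C$ has all the properties required of $T_{Y'}$.

Let $A:=R \oplus \bigoplus_{i \ge 1}H^0(Y,L^{ni})$, let $\rho$ be the restriction map to $T$, and set $A':=\rho^{-1}(C)$. The map $\rho$ is surjective in large degrees, so $\rho(A')$ agrees with $C$ in large degrees. Since the $y_j$ have no common zero on $T$, the ring $\rho(A)$ is finite over $\rho(A')$. As $A'$ contains the kernel of $\rho$, the ring $A$ is finite over $A'$, and $A'$ is finitely generated over $R$ by the Artin--Tate lemma. Moreover $\fm A \subset A'$. Therefore $Y':=\Proj A'$ is a model, the morphism $Y \to Y'$ is finite and surjective, and $T_{Y'}=\Proj\rho(A')=\Proj C$.
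\end{proof}

Pinching alone settles the case of a closed point.

\begin{proposition}\label{prp:point}
If $x$ is a closed point of $X$, then there exists a model all of whose points are absorbed.
\end{proposition}

\begin{proof}
Take $Y$ as in Lemma \ref{lem:normal} and a component $D$ of $T_Y$. The field $K$ is perfect, so Lemma \ref{lem:pinching} applies with $K'=K''=K$ and any closed point $o$. We obtain a model $Y'$ with $T_{Y'} \cong \bP^{c-1}_K$. The generic point of $T_{Y'}$ is absorbed by Proposition \ref{prp:valuation}, applied to the discrete valuation ring of $Y$ along $D$. The other points of $T_{Y'}$ are absorbed by Lemma \ref{lem:absorbed}(\ref{itm:regular}).
\end{proof}

\section{Fibres over the generic point of a curve}\label{sec:curve}
We keep the setting of Section \ref{sec:operations}, including (\ref{eqn:assumption}) and $c \ge 2$. This section is occupied by the proof of the following.

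\begin{proposition}\label{prp:curve}
If the closure of $x$ is a curve, then there exists a model all of whose points are absorbed.
\end{proposition}

Now $[K:K^p]=p$. Fix $u \in R$ whose class in $K$ is not a $p$-th power, and set
\begin{align*}
K_a:=K^{1/p^a}=K[w]/(w^{p^a}-u).
\end{align*}
A reduced $K$-scheme is a $K_a$-scheme, in a unique way, exactly when $u$ has a $p^a$-th root in each of its local rings. We define the \textit{height} of an extension field $\kappa$ of $K$ as the supremum of the integers $a$ with $K_a \subset \kappa$. A finitely generated extension has finite height. Since $K_a^{1/p}=K_{a+1}$ has degree $p$ over $K_a$, MacLane's criterion shows that
\begin{align}\label{eqn:separable}
\text{an extension of $K$ of finite height $a$ is separable over $K_a$.}
\end{align}

By a \textit{place} we mean a valuation ring $V$ of the residue field of a point of $Y^\circ$ such that $V$ has centre $x$ on $X$. A place has a centre on every model, which lies in the closed fibre. The height of a place, or of a point of a closed fibre, is that of its residue field. The height of a place is at least that of its centre.

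The first step turns a bound on the heights of places into a regular function. The ring $B$ in the proof is a local ring of a relative Riemann--Zariski space, and its description is well known; see \cite{Te11}.

\begin{lemma}\label{lem:root}
Let $U$ be an open subset of a model $Y$. Suppose that every place with centre in $U$ has height at least $a$. Then there exists an admissible blow-up $\pi \colon \tilde{Y} \to Y$ such that $T_{\tilde{Y}} \cap \pi^{-1}(U)$ is a $K_a$-scheme.
\end{lemma}

\begin{proof}
Consider the cofiltered system of admissible blow-ups $\pi_i \colon Y_i \to Y$ on which $\fm$ becomes invertible. Let $\Sigma_i$ be the closed subset of $T_{Y_i} \cap \pi_i^{-1}(U)$ consisting of the points in whose local ring $u$ has no $p^a$-th root. These sets form an inverse system. Assume that none of them is empty. By compactness of the constructible topology there is a compatible family of points $y_i \in \Sigma_i$. Let $B$ be the union of the local domains $\cO_{Y_i,y_i}$, and $\varpi$ a generator of $\fm B$.

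A finitely generated ideal of $B$ which contains a power of $\varpi$ is principal, since it comes from an ideal sheaf on some $Y_i$ whose blow-up is admissible. Set $\fp:=\bigcap_n\varpi^nB$. If $h \notin \varpi^nB$, then $h$ generates the ideal $(h,\varpi^n)$. Hence the elements outside $\fp$ are precisely the divisors of powers of $\varpi$. It follows that $\fp$ is prime, and that of any two elements outside $\fp$ one divides the other. Thus $B/\fp$ is a valuation ring. Since $\varpi \notin \fp$, the points of the $Y_i$ defined by $\fp$ are all the same point $y' \in Y^\circ$, and the field of fractions of $B/\fp$ is $k(y')$.

The radical $\fq$ of $\varpi B$ contains $\fp$, so it is prime and $B/\fq$ is a valuation ring. The localisation $(B/\fp)_\fq$ is a place whose centre on $Y$ specialises to $\pi_i(y_i)$, and hence lies in $U$. Its residue field, which is the field of fractions of $B/\fq$, therefore contains a $p^a$-th root of $u$. This root belongs to $B/\fq$ by normality. But $B/\fq$ is the direct limit of the local rings of $T_{Y_i}$ at $y_i$, which contradicts $y_i \in \Sigma_i$.
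\end{proof}

Let $e_0$ be the minimum of the heights of all places. It is finite, since Lemma \ref{lem:normal} provides a place with finitely generated residue field. By Lemmas \ref{lem:root} and \ref{lem:normal} there is a model whose reduced closed fibre is a $K_{e_0}$-scheme and which is regular at some closed point $z_0$. Let $Y_1$ be the blow-up of this model at $z_0$, and $E \cong \bP^{c-1}_{k(z_0)}$ the exceptional divisor. We denote by $e$ the height of $z_0$, so $e \ge e_0$. Write $T_{Y_1}=E \cup T_0$ with $T_0$ the union of the other components. As $K$ is infinite, we can fix a $k(z_0)$-rational point $z$ of $E \setminus T_0$.

\begin{lemma}\label{lem:anisotropic}
There exists a section $s$ of a very ample polarisation $L_1$ of $Y_1$ such that
\begin{enumerate}
\item
$s|_E$ vanishes to order exactly one at $z$, and
\item
every point of $T_{Y_1} \cap \{s=0\}$ has height at least $e$.
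\end{enumerate}
\end{lemma}

\begin{proof}
Take sections $\sigma_0,\ldots,\sigma_r$ generating a very ample polarisation $L$, and a power $Q \ge p^e(r+1)$ of $p$. When $Q$ is large, Serre vanishing gives a section $s$ of $L_1:=L^Q$ which satisfies the first condition and equals $\sum_i u^i\sigma_i^Q$ on $T_0$.

All points of $E$ have height at least $e$. Suppose that $s$ vanishes at a point of $T_0$ whose residue field $\kappa$ has height $a<e$. Then $u=w^{p^a}$ in $\kappa$ with $w \notin \kappa^p$. Putting $Q':=Q/p^a$ and trivialising $L$, we obtain $\sum_i w^i\sigma_i^{Q'}=0$ in $\kappa$. The element $w$ has degree $Q'>r$ over $\kappa^{Q'}$. Hence all the $\sigma_i$ vanish at this point, which is impossible.
\end{proof}

\begin{lemma}\label{lem:isolate}
There exist a model $Y_3$, a closed point $o \in Y_3$ and a section $s_3$ of a polarisation $L_3$ such that
\begin{enumerate}
\item
$T_{Y_3}$ is a $K_{e_0}$-scheme and $T_{Y_3} \setminus \{o\}$ is a $K_e$-scheme, and
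\item
$(L_3,s_3)$ restricts to a positive power of $(L_1,s)$ on $Y^\circ$, and $s_3(o) \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:contraction} twice with $K'=K_{e_0}$. First we apply it to $Y_1$, $s$ and the trivial blow-up, and obtain a model $Y_2$ with a point $o_2$ and a section $s_2$. The set $T_{Y_2} \setminus \{o_2\}$ is mapped into $\{s=0\} \subset Y_1$. By Lemma \ref{lem:anisotropic}, every place with centre in $Y_2 \setminus \{o_2\}$ has height at least $e$. Lemma \ref{lem:root} then yields an admissible blow-up $\pi \colon \tilde{Y}_2 \to Y_2$ such that $T_{\tilde{Y}_2} \setminus \pi^{-1}(o_2)$ is a $K_e$-scheme.

Secondly we apply Lemma \ref{lem:contraction} to $Y_2$, $s_2$ and $\pi$, and obtain $Y_3$, $o$ and $s_3$. Since $s_2(o_2) \neq 0$, the reduced scheme $T_{Y_3} \setminus \{o\}$ is mapped to $T_{\tilde{Y}_2} \setminus \pi^{-1}(o_2)$. It is therefore a $K_e$-scheme.
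\end{proof}

The divisor $E$ has been contracted in this process. The simple zero of $s$ at $z$ lets us find a substitute for it.

\begin{lemma}\label{lem:divisor}
There exist a valuation $\nu$ of $k(X)$ and an admissible blow-up $Y_4 \to Y_3$, isomorphic near $o$, such that the centre of $\nu$ on $Y_4$ is the generic point of a component $D$ of $T_{Y_4}$ of dimension $c-1$. Moreover $k(D)$ is the residue field of $\nu$ and is separable over $K_e$.
\end{lemma}

\begin{proof}
Take a section $\sigma$ of $L_1$ with $\sigma(z) \neq 0$. The function $s/\sigma$ is a member of a regular system of parameters of $\cO_{Y_1,z}$. For a positive integer $N$, let $\nu$ be the monomial valuation which gives weight $N$ to $s/\sigma$ and weight one to the other members. Its residue field $\kappa$ is purely transcendental of degree $c-1$ over $k(z)$. Hence $\kappa$ has height $e$, and is separable over $K_e$ by (\ref{eqn:separable}).

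Near $z$ the closed fibre is supported on $E$, and $s|_E \neq 0$. So there is $\tau \in \fm$ which is not divisible by $s/\sigma$ in $\cO_{Y_1,z}$. The value $\nu(\tau)$ is at most the order of $\tau$ modulo $s/\sigma$, which does not depend on $N$. Let $l$ be the integer with $s_3=s^l$ on $Y^\circ$. For some $m$, the section $\tau^m\sigma^l$ on $Y^\circ$ extends to a section of $L_3$ on $Y_3$. We fix $N$ so large that
\begin{align*}
\nu\bigl(s_3/\tau^m\sigma^l\bigr)=lN-m\nu(\tau)>0.
\end{align*}
Then $s_3$ vanishes on the closure $W \subset T_{Y_3}$ of the centre of $\nu$, whence $o \notin W$.

Choose finitely many $a_i,b_i \in R$ with $b_i \neq 0$ and $\nu(a_i) \ge \nu(b_i)$ such that the residues of the $a_i/b_i$ generate the field $\kappa$ over $K$. Let $\cI_W$ be the ideal sheaf of $W$, and take $n>\max_i\nu(b_i)$. We define $Y_4$ as the blow-up along the product of the ideal sheaves $(a_i,b_i)+\cI_W^n$. It is admissible, and is an isomorphism outside $W$. At the centre of $\nu$ on $Y_4$ the $i$-th ideal is generated by $b_i$, so $a_i/b_i$ is regular there. The residue field of this centre is thus $\kappa$, and its closure $D$ has dimension $c-1$.
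\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:curve}]
Apply Lemma \ref{lem:pinching} to $Y_4$, $o$ and $D$, with $K'=K_{e_0}$ and $K''=K_e$. Let $Y'$ and $o'$ be the resulting model and point. By (\ref{eqn:assumption}) we have only to examine the points of $T_{Y'}$.

The generic point of $T_{Y'}$ is the centre of $\nu$, and $k(D)$ is separable over its residue field. It is absorbed by Proposition \ref{prp:valuation}. Lemma \ref{lem:absorbed}(\ref{itm:regular}) then shows that every point of $T_{Y'} \setminus \{o'\}$ is absorbed, and so is $o'$ if $e=e_0$.

Suppose that $e>e_0$, and take a place $V$ of height $e_0$. All points of $T_{Y'} \setminus \{o'\}$ have height at least $e$, so the centre of $V$ must be $o'$. By (\ref{eqn:separable}) the residue field of $V$ is separable over $K_{e_0}=k(o')$. Since $V$ is a valuation ring of the residue field of a point of $Y^\circ$, the point $o'$ is absorbed by (\ref{eqn:assumption}) and Proposition \ref{prp:valuation}.
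\end{proof}

\section{Construction of global models}\label{sec:global}
It remains to glue the local models.

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Fix an $f$-ample invertible sheaf $L$. By Lemma \ref{lem:absorbed}(\ref{itm:all}), every point of $Y$ over $X \setminus Z$ is absorbed. Let $x$ be the generic point of a one-dimensional component of $Z$. Then $\Spec\cO_{X,x}$ meets $Z$ only at $x$, so (\ref{eqn:assumption}) holds. By Proposition \ref{prp:curve}, or by Lemma \ref{lem:normal} if $x$ has codimension one, there is a model over $\cO_{X,x}$ all of whose points are absorbed.

This model and a polarisation of it spread out to a variety projective over a neighbourhood $U_x$ of $x$, with a relatively ample sheaf. After shrinking $U_x$, we may assume that $U_x$ meets no other component of $Z$, and that over $U_x \setminus Z$ these agree with $Y$ and a power of $L$. We glue them, for all $x$, to $Y \setminus f^{-1}(Z)$. Suitable powers of the ample sheaves glue as well. We thus obtain a variety, all of whose points are absorbed, which is projective over the complement of a finite set $S \subset Z$ of closed points.

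Embed this variety into $\bP(\cE)$ for a coherent sheaf $\cE$ on $X \setminus S$, extend $\cE$ to $X$, and take the closure. The result is projective and birational over $X$, and satisfies (\ref{eqn:assumption}) at each $x \in S$. We repeat the spreading out and gluing at these points, with Proposition \ref{prp:point} in place of Proposition \ref{prp:curve}. This gives a variety $Y'$ projective over $X$ and unchanged over $X \setminus Z$. All its points are absorbed, so $J_\infty Y'$ is irreducible by Lemma \ref{lem:absorbed}(\ref{itm:all}).
\end{proof}

For Theorem \ref{thm:main} we use two results of Cossart and Piltant on separated excellent Noetherian schemes of dimension at most three. A reduced one has a proper birational morphism from a regular scheme which is an isomorphism over the regular locus \cite[Theorem 1.1]{CP19}. On a regular integral one, a non-zero ideal sheaf becomes invertible after finitely many blow-ups along regular centres lying over its zero locus \cite[Proposition 4.4]{CP08}, \cite[Section 4]{CP19}. Their consequence below follows by a standard localisation, carried out in codimension two in \cite{Ha15}.

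\begin{lemma}\label{lem:codim3}
For a variety $X$ there exist a projective birational morphism $Y \to X$, isomorphic over the smooth locus, and a closed subset $Z \subset X$ of codimension at least four such that $Y$ is smooth over $k$ at every point above $X \setminus Z$.
\end{lemma}

\begin{proof}
Start with $Y=X$, and at each stage let $Z$ be the image of the singular locus of $Y$. Suppose that a generic point $x$ of $Z$ has codimension at most three. The base change $Y_R$ to $R=\cO_{X,x}$ has dimension at most three and is regular off the closed fibre. Take a resolution $W \to Y_R$ which is an isomorphism off the closed fibre.

By \cite[Premi\`ere partie, Corollaire 5.7.12]{RG71}, $W$ is dominated by an admissible blow-up $W_1$ of $Y_R$, say along $\fa$. Principalising $\fa\cO_W$, we obtain a regular scheme $W_2$ which is the blow-up of $W$ along an ideal sheaf $\fb$ co-supported in the closed fibre. Then $W_2$ and the blow-up of $W_1$ along $\fb\cO_{W_1}$ dominate each other, so they coincide. Hence $W_2$ is an admissible blow-up of $Y_R$.

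Blow up $Y$ along the scheme-theoretic closure of the centre of $W_2 \to Y_R$. Nothing changes over the complement of the closure of $x$, and $Z$ is replaced with a smaller closed set not containing $x$. The process stops because $X$ is Noetherian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A smooth variety has irreducible space of arcs. If $\dim X \le 5$, then the set $Z$ in Lemma \ref{lem:codim3} has dimension at most one, and Theorem \ref{thm:curve} applies to the morphism $Y \to X$ of that lemma. If the singular locus of $X$ has dimension at most one, we take it as $Z$ and apply Theorem \ref{thm:curve} to the identity of $X$. In both cases $Z$ lies in the singular locus of $X$, so the resulting morphism is an isomorphism over the smooth locus.
\end{proof}

\begin{remark}
In positive characteristic the pull-back of a torsion differential form need not be torsion \cite{HKK17}. This does not happen on the variety $Y$ constructed for Theorem \ref{thm:main}: a local section of $\Omega^n_{Y/k}$ which vanishes in $\Omega^n_{k(Y)/k}$ vanishes in $\Omega^n_{k(y)/k}$ at every point $y$ of its domain.

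Indeed, by construction each non-generic point $y$ is a specialisation of another point $y'$ such that $y$ is either a regular point of the closure of $y'$, or the centre of a valuation ring $V$ of $k(y')$ whose residue field $\kappa$ is separable over $k(y)$. In the first case vanishing passes from $y'$ to $y$ by local freeness. In the second it passes because $\Omega^n_{V/k}$ is flat and $\Omega^n_{k(y)/k} \to \Omega^n_{\kappa/k}$ is injective. The assertion follows by induction on the codimension of $y$.
\end{remark}

\end{document}
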